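\documentclass[11pt,reqno]{amsart}
\calclayout
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bfm}{\boldsymbol{m}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}

\begin{document}
\title[A short proof of the Maesaka--Ono identity]{A short proof of the Maesaka--Ono identity for finite and symmetric multiple zeta values via the Chu--Vandermonde summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maesaka and Ono recently found a four-parameter generating function identity for finite and symmetric multiple zeta values. They deduced the symmetric case from Dougall's bilateral ${}_2H_2$ summation, and treated the finite case by a separate cocycle argument in characteristic $p$. We give a short proof in which both cases come from Dougall's formula. The finite case needs only its terminating form, the Chu--Vandermonde summation: we cut the sum into blocks of length $p$ and take finite differences.
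\end{abstract}
\maketitle

\section{Introduction}

An index is a tuple $\bk=(k_1,\dots,k_r)$ of positive integers. Its multiple harmonic sums are
\[
\zeta^{}_{\leq M}(\bk)\coloneqq\sum_{0<n_1<\cdots<n_r\leq M}\frac1{n_1^{k_1}\cdots n_r^{k_r}},
\]
with the value $1$ when $r=0$. For $k_r\geq2$ they converge to the multiple zeta value (MZV) $\zeta(\bk)$, and the MZVs generate a $\QQ$-algebra $\calZ$. For an arbitrary index one has
\begin{equation}\label{eq:reg}
\zeta^{}_{\leq M}(\bk)=\zeta^*(\bk;\log M+\gamma)+O(M^{-1}\log^JM)\qquad(M\to\infty)
\end{equation}
for some $J$, where $\gamma$ is Euler's constant and $\zeta^*(\bk;T)\in\calZ[T]$ is the harmonic regularization of Ihara, Kaneko and Zagier \cite{ikz}.

We are concerned with two variants of MZVs. The symmetric multiple zeta value is the class
\[
\zeta^{}_{\calS}(\bk)\coloneqq\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}\zeta^*(k_1,\dots,k_i;0)\,\zeta^*(k_r,\dots,k_{i+1};0)\bmod\pi^2\calZ
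\]
in $\calZ_{\calS}\coloneqq\calZ/\pi^2\calZ$, and the finite multiple zeta value is
\[
\zeta^{}_{\calA}(\bk)\coloneqq\bigl(\zeta^{}_{\leq p-1}(\bk)\bmod p\bigr)_p\in\calA\coloneqq\Bigl(\prod_p\ZZ/p\ZZ\Bigr)\Big/\Bigl(\bigoplus_p\ZZ/p\ZZ\Bigr),
\]
where $p$ runs over the primes. The finite values generate a $\QQ$-subalgebra $\calZ_{\calA}$ of $\calA$. According to a conjecture of Kaneko and Zagier \cite{kz}, the two families obey exactly the same relations.

Classical summation theorems are one source of such relations. The Ohno--Zagier formula \cite{oz} for MZVs comes from the theorem of Gauss. Recently, Maesaka and Ono \cite{mo} used the bilateral theorem of Dougall to find an identity for symmetric multiple zeta values, and showed by a different method that it also holds for the finite ones (Theorem \ref{thm:main} below). From it they obtained a parity-restricted sum formula and a proof of Kaneko's conjecture \cite{k} on the values $\zeta^{}_{\calA}(1,2,\dots,1,2)$. The purpose of this paper is to show that no second method is needed: the finite case is also a consequence of Dougall's theorem.

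To state that theorem in a convenient form, let $\bz=(a,b,c,d)$ and $(a)_n=a(a+1)\cdots(a+n-1)$, and put $t_0\coloneqq1$ and
\[
t_n(\bz)\coloneqq\frac{(a)_n(b)_n}{(1-c)_n(1-d)_n},\qquad
t_{-n}(\bz)\coloneqq\frac{(c)_n(d)_n}{(1-a)_n(1-b)_n}\qquad(n\geq1).
\]
We write $u!$ for $\Gamma(1+u)$, so that $1/u!=0$ when $u$ is a negative integer. For $\bfm=(m_1,m_2,m_3,m_4)$, let $|\bfm|\coloneqq m_1+m_2+m_3+m_4$, $\bfm!\coloneqq m_1!\,m_2!\,m_3!\,m_4!$ and
\[
P(\bfm)\coloneqq\frac{(m_1+m_3)!\,(m_1+m_4)!\,(m_2+m_3)!\,(m_2+m_4)!}{|\bfm|!\;\bfm!}.
\]
Translation by $\bd\coloneqq(-1,-1,1,1)$ affects only the factor $\bfm!$. Hence, for $\bfm\in(-\frac14,\infty)^4$,
\begin{equation}\label{eq:shift}
P(\bfm+n\bd)=P(\bfm)\,t_n(-\bfm)\qquad(n\in\ZZ).
\end{equation}

\begin{Thm}[Dougall \cite{d}]\label{thm:dougall}
For every $\bfm\in(-\frac14,\infty)^4$, we have
\[
\sum_{n\in\ZZ}P(\bfm+n\bd)=1,\qquad\text{or equivalently}\qquad\sum_{n\in\ZZ}t_n(-\bfm)=\frac1{P(\bfm)}.
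\]
\end{Thm}

For $\bfm\in\ZZ_{\geq0}^4$, this is the Chu--Vandermonde summation
\[
\sum_{n}\binom{m_1+m_3}{m_1-n}\binom{m_2+m_4}{m_4+n}=\binom{|\bfm|}{m_1+m_4}.
\]
A short classical proof of the general case is recalled at the end of Section \ref{sec:S}.

As usual, we identify an index $(k_1,\dots,k_r)$ with the word $yx^{k_1-1}\cdots yx^{k_r-1}$ in noncommuting letters $x,y$. Functions of indices are extended linearly, and are applied to power series coefficient by coefficient. Put
\[
W\coloneqq\frac1{1-y(a+b)-yxab}\,yx\,\frac1{1+y(c+d)-yxcd},
\]
and, for a function $h$ of one variable $X$, put
\begin{multline*}
Q[h](\bz)\coloneqq h(a)+h(b)+h(c)+h(d)+h(a+b+c+d)\\
-h(a+c)-h(a+d)-h(b+c)-h(b+d).
\end{multline*}
Let $B_n$ be the Bernoulli numbers, with $B_1=-\frac12$. For $n\geq2$, set
\[
Z_{\calS}(n)\coloneqq\zeta(n)\bmod\pi^2\calZ,\qquad
Z_{\calA}(n)\coloneqq\Bigl(\frac{B_{p-n}}n\bmod p\Bigr)_p.
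\]
The latter belongs to $\calZ_{\calA}$, being equal to $\frac1n\zeta^{}_{\calA}(1,n-1)$; see \cite[Example 7.4]{k2}. The identity to be proved reads as follows.

\begin{Thm}[Maesaka--Ono {\cite[Theorem 1.2]{mo}}]\label{thm:main}
For $\calF\in\{\calA,\calS\}$, we have
\[
1+ab\,\zeta^{}_{\calF}(W)=\exp\biggl(\sum_{n\geq2}\frac{Z_{\calF}(n)}{n}\,Q[X^n](a,b,c,d)\biggr)
\]
in $\calZ_{\calF}[[a,b,c,d]]/(ab-cd)$.
\end{Thm}

The proof for $\calF=\calA$ in \cite{mo} parametrizes the quadric $ab=cd$ and derives a multiplicative $2$-cocycle identity from a differential equation in an inseparable extension of a function field. It then solves the cocycle equation degree by degree, uses a symmetry to leave one unknown constant in each degree, and finds these constants from the evaluation of $\zeta^{}_{\calA}(1,\dots,1,2)$ in \cite{hht}.

Our proof uses none of these steps. We compare the Chu--Vandermonde sums at $\bfm$ and at $p\bfm$. A block of $p$ consecutive terms of the second sum produces the left-hand side of Theorem \ref{thm:main}, and the ratio $P(\bfm)/P(p\bfm)$ produces the right-hand side. The relation $ab=cd$ appears because summing coefficients in the direction $\bd$ is the same as reducing modulo $ab-cd$. The only congruence for harmonic sums that we quote is the classical one of Glaisher \cite{g} (see also \cite[\S5]{s} or \cite[\S1]{l}): for a prime $p$,
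\begin{equation}\label{eq:glaisher}
\sum_{j=1}^{p-1}\frac1{j^{n-1}}\equiv\frac{n-1}{n}\,pB_{p-n}\pmod{p^2}\qquad(2\leq n\leq p-2).
\end{equation}

The new part of the argument is the block decomposition (Lemma \ref{lem:blocks}) combined with the extraction of coefficients by finite differences. The other parts have precedents. Lemma \ref{lem:truncated} is a two-sided form of \cite[Lemma 2.1]{mo}, written with Kontsevich's ordering of the nonzero integers (see \cite{k2,kz}) so that it serves both cases, and our proof for $\calF=\calS$ is a condensed version of the one in \cite{mo}. Lemma \ref{lem:factorial} is an elementary truncated form of the known $p$-adic expansion of $\binom{pm}{pn}/\binom mn$; see Lin \cite[Theorem 3.3]{l}. Inserting parameters that depend on $p$ into a classical summation formula is a familiar way to prove supercongruences; see, for example, Mao and Pan \cite{mp}. Finally, $P$ is the hypergeometric distribution on $2\times2$ tables with fixed margins, whose connection with the binomial $ab-cd$ is standard in algebraic statistics \cite{ds}.

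Section \ref{sec:S} contains the lemma common to both cases and the proof for $\calF=\calS$. Section \ref{sec:A} contains the proof for $\calF=\calA$.

\section{Proof of Theorem \ref{thm:main} for $\calF=\calS$}\label{sec:S}

For $M\geq1$, order the set $I_M\coloneqq\{\pm1,\dots,\pm M\}$ by
\[
1\prec2\prec\cdots\prec M\prec-M\prec\cdots\prec-2\prec-1,
\]
and let $\zeta^{\prec}_M(\bk)$ be the sum of $n_1^{-k_1}\cdots n_r^{-k_r}$ over all $n_1\prec\cdots\prec n_r$ in $I_M$. We also put
\[
s_M(X)\coloneqq\prod_{j\in I_M}\Bigl(1-\frac Xj\Bigr),\qquad
U_M\coloneqq\frac1{ab}\sum_{n=1}^Mt_n,\qquad
V_M\coloneqq\frac1{cd}\sum_{n=1}^Mt_{-n}.
\]

\begin{Lem}\label{lem:truncated}
In $\QQ[[a,b,c,d]]$, we have
\[
\zeta^{\prec}_M(W)=s_M(c)s_M(d)\,U_M+s_M(a)s_M(b)\,V_M.
\]
\end{Lem}

\begin{proof}
If $n$ denotes the summation variable attached to the middle factor $yx$ of $W$, then
\[
\zeta^{\prec}_M(W)=\sum_{n\in I_M}\frac1{n^2}\prod_{j\prec n}\Bigl(1+\frac aj\Bigr)\Bigl(1+\frac bj\Bigr)\prod_{j\succ n}\Bigl(1-\frac cj\Bigr)\Bigl(1-\frac dj\Bigr).
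\]
For $n>0$, the summand is $s_M(c)s_M(d)$ times
\begin{equation}\label{eq:tn}
\frac1{n^2}\,\frac{\prod_{j=1}^{n-1}(1+a/j)(1+b/j)}{\prod_{j=1}^{n}(1-c/j)(1-d/j)}=\frac{t_n}{ab}.
\end{equation}
Since $j\mapsto-j$ reverses the order $\prec$, the summand for $-n$ is obtained from the one for $n$ by exchanging $(a,b)$ with $(c,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\calF=\calS$]
Let $M\to\infty$ coefficientwise. Expanding \eqref{eq:tn} shows that $U_M$ and $V_M$ tend to series $U$ and $V$ whose coefficients are sums of MZVs. Moreover, $s_M(X)$ tends to $\sin(\pi X)/(\pi X)$, which is $1$ modulo $\pi^2\calZ$. By Lemma \ref{lem:truncated}, $\zeta^{\prec}_M(W)$ therefore has a limit, and this limit is congruent to $U+V$ modulo $\pi^2\calZ$.

On the other hand, separating the positive summation variables from the negative ones gives
\[
\zeta^{\prec}_M(\bk)=\sum_{i=0}^r(-1)^{k_{i+1}+\cdots+k_r}\zeta^{}_{\leq M}(k_1,\dots,k_i)\,\zeta^{}_{\leq M}(k_r,\dots,k_{i+1}).
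\]
By \eqref{eq:reg}, each coefficient of $\zeta^{\prec}_M(W)$ thus has the form $q(\log M+\gamma)+o(1)$, where $q$ is a polynomial and $q(0)$ represents the corresponding coefficient of $\zeta^{}_{\calS}(W)$. Convergence forces $q$ to be constant. Hence $\zeta^{}_{\calS}(W)=U+V$ over $\calZ_{\calS}$, and the left-hand side of the theorem is the class of $1+abU+cdV$.

For $|a|,|b|,|c|,|d|\leq\frac15$, formula \eqref{eq:tn} gives $t_n=O(|n|^{-6/5})$ uniformly. So $1+abU+cdV$ is the Taylor series of $\sum_{n\in\ZZ}t_n(\bz)$, and by Theorem \ref{thm:dougall} it is also that of
\[
\frac1{P(-\bz)}=\exp\bigl(Q[\log\Gamma(1-X)](\bz)\bigr).
\]
Since $\log\Gamma(1-X)=\gamma X+\sum_{n\geq2}\zeta(n)X^n/n$ and $Q[X]=0$, the theorem follows.
\end{proof}

For completeness, we recall the classical Fourier-analytic proof of Dougall's formula.

\begin{proof}[Proof of Theorem \ref{thm:dougall}]
For real $u,v$ with $u+v>-1$, Cauchy's beta integral \cite[(5.12.5)]{nist} says that $e_{u,v}(\theta)\coloneqq(2\cos\frac\theta2)^{u+v}e^{i(u-v)\theta/2}$ has mean value $\frac{(u+v)!}{u!\,v!}$ on $(-\pi,\pi)$. Its $n$th Fourier coefficient is therefore $\frac{(u+v)!}{(u-n)!\,(v+n)!}$. The functions $e_{m_1,m_3}$ and $e_{m_2,m_4}$ are square integrable and satisfy $e_{m_1,m_3}\overline{e_{m_2,m_4}}=e_{m_1+m_4,\,m_2+m_3}$. Parseval's identity for this pair is the assertion.
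\end{proof}

\section{Proof of Theorem \ref{thm:main} for $\calF=\calA$}\label{sec:A}

For $\bfm\in\ZZ_{\geq0}^4$, write $\bz^{\bfm}=a^{m_1}b^{m_2}c^{m_3}d^{m_4}$, and call the finite set $(\bfm+\ZZ\bd)\cap\ZZ_{\geq0}^4$ a \emph{line}. The degree $|\bfm|$ is constant on each line. The products of $ab-cd$ with monomials are exactly the differences $\bz^{\bfm}-\bz^{\bfm+\bd}$ for neighbouring points of a line. Hence, over any commutative ring,
\begin{equation}\label{eq:lines}
ab-cd\ \text{ divides }\ \sum_{\bfm}\alpha_{\bfm}\bz^{\bfm}
\quad\Longleftrightarrow\quad
\sum_{\bfm\in L}\alpha_{\bfm}=0\ \text{ for every line }L.
\end{equation}

Throughout this section, $N\geq2$ is an integer, $p\geq N+3$ is a prime, and $M=(p-1)/2$. Define a rational function $F$ and a function $\phi\colon\ZZ_{\geq0}^4\to\QQ$ by
\[
F(\bz)\coloneqq\sum_{n=-M}^{M}t_n(\bz),\qquad
\phi(\bfm)\coloneqq F(-p\bfm)\,\frac{P(p\bfm)}{P(\bfm)}-1.
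\]

\begin{Lem}\label{lem:blocks}
The series $\sum_{\bfm}\phi(\bfm)\,\bz^{\bfm}/\bfm!$ is divisible by $ab-cd$ in $\QQ[[a,b,c,d]]$.
\end{Lem}

\begin{proof}
Let $L$ be a line and $\bfm_0\in L$. Every point of $p\bfm_0+\ZZ\bd$ is uniquely of the form $p\bfm+n\bd$ with $\bfm\in\bfm_0+\ZZ\bd$ and $|n|\leq M$. If $\bfm\notin L$, this point has a negative entry, so $P$ vanishes there. By \eqref{eq:shift} and the Chu--Vandermonde summation at $p\bfm_0$ and at $\bfm_0$,
\[
\sum_{\bfm\in L}P(p\bfm)F(-p\bfm)=\sum_{n\in\ZZ}P(p\bfm_0+n\bd)=1=\sum_{\bfm\in L}P(\bfm).
\]
Thus $\sum_{\bfm\in L}P(\bfm)\phi(\bfm)=0$. On $L$, the function $P(\bfm)$ is a nonzero constant multiple of $1/\bfm!$, so \eqref{eq:lines} applies.
\end{proof}

Let $\ZZ_{(p)}$ be the ring of $p$-integral rational numbers. We shall work in the rings
\[
\ZZ/p^{N+1}\ZZ\qquad\text{and}\qquad R\coloneqq\ZZ_{(p)}[a,b,c,d]/(a,b,c,d)^{N+1}.
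\]
In them, $\exp$ and $\log$ stand for the usual series truncated after degree $N$. Since $N<p$, these are mutually inverse group isomorphisms between $\mathfrak a$ and $1+\mathfrak a$, where $\mathfrak a$ is the ideal $(p)$ or $(a,b,c,d)$, respectively.

\begin{Lem}\label{lem:factorial}
There is a polynomial $\ell\in X\ZZ_{(p)}[X]$ with $\ell\equiv\sum_{n=2}^NB_{p-n}X^n/n^2\pmod p$ such that, for all $\bfm\in\ZZ_{\geq0}^4$,
\[
\frac{P(\bfm)}{P(p\bfm)}\equiv\exp\bigl(Q[\ell](-p\bfm)\bigr)\pmod{p^{N+1}}.
\]
\end{Lem}

\begin{proof}
For an integer $m\geq0$, put
\[
g(m)\coloneqq\frac{(pm)!}{m!\,(p!)^m}=\prod_{i=0}^{m-1}\prod_{j=1}^{p-1}\Bigl(1+\frac{pi}j\Bigr).
\]
The powers of $p!$ cancel in $P(\bfm)/P(p\bfm)$, so this ratio is $\exp(Q[\log g](\bfm))$ modulo $p^{N+1}$. It therefore suffices to achieve $\log g(m)\equiv\ell(-pm)$ for all $m$. Expanding the logarithm of each factor, we get
\[
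\log g(m)\equiv\sum_{n=2}^{N+1}\beta_n(-p)^n\sum_{i=0}^{m-1}i^{n-1}\pmod{p^{N+1}},\qquad
\beta_n\coloneqq\frac1{(n-1)p}\sum_{j=1}^{p-1}\frac1{j^{n-1}}.
\]
By \eqref{eq:glaisher}, $\beta_n$ is $p$-integral and congruent to $B_{p-n}/n$ modulo $p$. In particular, the term $n=N+1$ may be dropped. In view of the formula $\sum_{i=0}^{m-1}i^{n-1}=\frac1n\sum_{j=0}^{n-1}\binom njB_jm^{n-j}$, we can take
\[
\ell(X)\coloneqq\sum_{n=2}^N\frac{\beta_n}n\sum_{j=0}^{n-1}\binom njB_j(-p)^jX^{n-j}.
\]
Here each $B_j$ is $p$-integral because $j<p-1$, and only the terms with $j=0$ survive modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\calF=\calA$]
Modulo $p$, the ordered set $I_M$ becomes $1,2,\dots,p-1$. Hence $\zeta^{\prec}_M(\bk)\equiv\zeta^{}_{\leq p-1}(\bk)$ and $s_M(X)\equiv1-X^{p-1}$. By Lemma \ref{lem:truncated}, the $p$-component of the left-hand side of the theorem equals $1+abU_M+cdV_M=F$ in $R/(p,ab-cd)$. By Lemma \ref{lem:factorial}, that of the right-hand side equals $\exp(Q[\ell])$. We claim that these agree, that is, that
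\[
f\coloneqq F\exp(-Q[\ell])-1=\sum_{|\bn|\leq N}f_{\bn}\bz^{\bn}\in R
\]
vanishes modulo $(p,ab-cd)$.

For $\bfm\in\ZZ_{\geq0}^4$, the substitution $\bz\mapsto-p\bfm$ is a ring homomorphism $R\to\ZZ/p^{N+1}\ZZ$. By Lemma \ref{lem:factorial} it sends $f$ to $\phi(\bfm)$, so
\begin{equation}\label{eq:phi}
\phi(\bfm)\equiv\sum_{|\bn|\leq N}(-p)^{|\bn|}f_{\bn}\,\bfm^{\bn}\pmod{p^{N+1}}.
\end{equation}
Let $\Delta^{\bn}=\Delta_1^{n_1}\cdots\Delta_4^{n_4}$, where $\Delta_i$ is the forward difference in $m_i$, and suppose that $|\bn|=k\leq N$. The terms of degree greater than $k$ in \eqref{eq:phi} vanish modulo $p^{k+1}$. The operator $\Delta^{\bn}$ sends $\bfm^{\bn}$ to $\bn!$, which is prime to $p$, and annihilates every other monomial of degree at most $k$. Therefore
\begin{equation}\label{eq:diff}
\frac{(\Delta^{\bn}\phi)(\boldsymbol0)}{\bn!}\equiv(-p)^kf_{\bn}\pmod{p^{k+1}}.
\end{equation}
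Now the binomial expansion of $\Delta^{\bn}$ gives
\[
\sum_{\bn}\frac{(\Delta^{\bn}\phi)(\boldsymbol0)}{\bn!}\,\bz^{\bn}=e^{-(a+b+c+d)}\sum_{\bfm}\frac{\phi(\bfm)}{\bfm!}\,\bz^{\bfm}
\]
in $\QQ[[a,b,c,d]]$, and this series is divisible by $ab-cd$ by Lemma \ref{lem:blocks}. By \eqref{eq:lines}, the left-hand side of \eqref{eq:diff} thus sums to zero over any line $L$ of degree $k\leq N$. It follows that $\sum_{\bn\in L}f_{\bn}\equiv0\pmod p$, and \eqref{eq:lines} yields the claim.

As $N$ and $p\geq N+3$ were arbitrary, the coefficients of the two sides of the theorem have the same sum over any given line for all but finitely many $p$, and hence in $\calZ_{\calA}$. Applying \eqref{eq:lines} over $\calZ_{\calA}$ finishes the proof.
\end{proof}

\end{document}
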